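\documentclass[reqno,12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[centering,text={15cm,21cm}]{geometry}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{rmk}[thm]{Remark}

\newcommand{\cc}{\mathbb{C}}
\newcommand{\zz}{\mathbb{Z}}
\newcommand{\pp}{\mathbb{P}}
\newcommand{\OO}{\mathcal{O}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\Q}{\mathcal{Q}}
\newcommand{\RR}{\mathcal{R}}
\newcommand{\MM}{\mathfrak{M}}
\newcommand{\bv}{\mathbf{v}}
\newcommand{\bq}{\mathbf{q}}
\newcommand{\bt}{\mathbf{t}}
\newcommand{\sH}{\mathsf{H}}
\newcommand{\sI}{\mathsf{I}}
\newcommand{\sP}{\mathsf{P}}
\newcommand{\sZ}{\mathsf{Z}}
\DeclareMathOperator{\Irr}{Irr}
\DeclareMathOperator{\Hilb}{Hilb}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\GL}{GL}
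\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\codim}{codim}
\DeclareMathOperator{\Spec}{Spec}

\begin{document}
\title{The ADE product formulas by Weyl symmetry}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $G\subset SU(2)$ be finite and let $S$ be the minimal resolution of $\cc^2/G$. Gholampour and Jiang wrote the stable pair partition function of $S\times\cc$ as a product over the positive roots, and gave companion formulas for the Donaldson--Thomas theories of $S\times\cc$ and $[\cc^3/G]$. We give a short proof of all three formulas. The logarithm of the stable pair series is the positive part of the logarithm of the orbifold series, and the orbifold series is invariant under the Weyl group. This reduces the problem to one $(-2)$-curve, where it is Cauchy's identity. No wall-crossing formula and no classification of quiver representations is used.
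\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

\subsection{Overview}
Let $G\subset SU(2)\subset SU(3)$ be a nontrivial finite group, $S\to\cc^2/G$ the minimal resolution, and $Y=S\times\cc=G\text{-}\Hilb(\cc^3)$. Write $\Irr(G)$ for the set of irreducible representations, $N$ for their number, and $\rho_0$ for the trivial one. The exceptional curves $C_\rho\subset S$ are indexed by the $\rho\neq\rho_0$. Their classes $\alpha_\rho$ are the simple roots of an ADE root system $R\subset H_2(Y,\zz)$, with positive roots $R^+$ and Weyl group $W$.

Three moduli schemes will be compared:
\begin{itemize}
\item $P_n(Y,\beta)$, the space of stable pairs $s:\OO_Y\to\F$. Here $\F$ is pure of dimension one with compact support, $\chi(\F)=n$, $[\F]=\beta$, and $s$ has cokernel of finite length.
\item $I_n(Y,\beta)$, the space of surjections $s:\OO_Y\to\F$, where $\F$ has compact support, $\chi(\F)=n$ and $[\F]=\beta$.
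\item $\Hilb^{\bv}$, the space of $G$-invariant ideals of $\cc[x,y,z]$ whose quotient contains each $\rho$ with multiplicity $v_\rho$.
\end{itemize}
As in \cite{GJ}, the invariants are Euler characteristics weighted by Behrend's function $\nu$. The partition functions are
\begin{gather*}
Z^Y_{PT}=\sum_{n,\beta}\chi(P_n(Y,\beta),\nu)\,q^n\bt^\beta,\qquad
Z^Y_{DT}=\sum_{n,\beta}\chi(I_n(Y,\beta),\nu)\,q^n\bt^\beta,\\
Z^{\cc^3/G}_{DT}=\sum_{\bv}\chi(\Hilb^{\bv},\nu)\,\bq^{\bv}.
\end{gather*}
The last one is also the noncommutative partition function $Z^\Q_{NCDT}$ of the McKay quiver, in the sense of \cite{Sz}. We always identify
\[
q=\prod_{\rho\in\Irr(G)}q_\rho^{\dim\rho},\qquad t_\rho=q_\rho\quad(\rho\ne\rho_0).
\]

\subsection{The main results}
Put $M(u,q)=\prod_{m\ge1}(1-uq^m)^{-m}$ and $M(q)=M(1,q)$. Our aim is a new proof of the main formula of Gholampour and Jiang.

\begin{thm}[{\cite[Theorem 1.2]{GJ}}]\label{thm:PT}
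\[
Z^Y_{PT}(q;\bt)=\prod_{\beta\in R^+}\prod_{m=1}^\infty\bigl(1-\bt^\beta(-q)^m\bigr)^{-m}.
\]
\end{thm}

The same argument gives the two formulas that are derived in \cite{GJ} from the DT/PT correspondence. We do not assume that correspondence.

\begin{thm}[{\cite[Corollary 1.3 and Theorem 1.7]{GJ}}]\label{thm:DT}
\begin{align*}
Z^Y_{DT}(q;\bt)&=M(-q)^N\prod_{\beta\in R^+}M(\bt^\beta,-q),\\
Z^{\cc^3/G}_{DT}(\bq)=Z^\Q_{NCDT}(\bq)&=M(-q)^N\prod_{\beta\in R^+}M(\bt^\beta,-q)\,M(\bt^{-\beta},-q).
\end{align*}
\end{thm}

\begin{cor}
The DT/PT correspondence $Z^Y_{DT}=M(-q)^NZ^Y_{PT}$ holds, and so does the crepant resolution formula
$Z^{\cc^3/G}_{DT}=M(-q)^{-N}Z^Y_{DT}(q;\bt)\,Z^Y_{DT}(q;\bt^{-1})$.
\end{cor}

The proof in \cite{GJ} follows Nagao and Nakajima \cite{NN,Nag} and crosses one wall for each positive real affine root. It needs the stable modules on each wall, their Ext groups, and a stratification by flag bundles. The shortest proof known to us for all $G$ is Mozgovoy's \cite{Moz}. It combines motivic vanishing cycles, dimensional reduction, a Harder--Narasimhan wall-crossing formula and the Kac polynomials of affine quivers. Cyclic groups were treated by Young \cite{Yo} and Nagao \cite{Nag}. A recent preprint \cite{TS} counts colored plane partitions by T-systems; we have not compared its argument with ours. General comparison theorems between the three theories are proved with Hall algebras in \cite{Br,To1,Ca,BCR}.

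In \cite{GJ} and \cite{Moz} the roots enter through the classification of representations of affine quivers. Here they are forced by symmetry. Let $\sP$, $\sI$, $\sH$ be the series $Z^Y_{PT}$, $Z^Y_{DT}$, $Z^{\cc^3/G}_{DT}$ with the weight $\nu$ omitted. The weight only changes $q$ to $-q$, and the proof has three steps.
\begin{enumerate}
\item $\log\sP$ is the part of $\log\sH$ of positive degree, for every polarization of $Y$. To see this we add a second framing arrow, opposite to the usual one. The Euler characteristic then becomes independent of stability, and scaling the new arrow factors the generating series.
\item $\sH$ is $W$-invariant. This comes down to the fact that a matrix is conjugate to its transpose.
\item Hence only multiples of roots occur in $\log\sH$, and their coefficients can be read off from one $(-2)$-curve.
\end{enumerate}
Steps (1) and (2) are the same for all $G$ and involve no enumeration. Besides the McKay correspondence and King's moduli spaces, we quote four general facts about Euler characteristics, stated as (E1)--(E4) below. Theorem \ref{thm:DT} also uses Cheah's formula for Hilbert schemes of points. We do not recover the motivic refinement of \cite{Moz}, and we do not revisit the separate Gromov--Witten computation of \cite{GJ}.

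What we believe to be new is this route to the formulas. The individual devices have precedents. Proposition \ref{prop:chambers} is due to Nagao and Nakajima \cite{NN}, and we include a proof. Sign statements like Lemma \ref{lem:sign} appear in \cite{JT}. Independence of stability for symmetric quivers is known in cohomological forms \cite{MR,To2}, and symmetric framings with potentials are central in \cite{COZZ}. Factoring a fixed locus by a torus acting on the framing, and varying a module at one vertex, are standard for quiver varieties \cite{Nak1,Nak2}. The height argument in Section \ref{sec:proofPT} is the one used by Kac \cite{Kac}. Weyl symmetry of stable pair invariants is studied by wall-crossing in \cite{BM}.

\subsection{Outline}
Section \ref{sec:quiver} recalls the McKay correspondence. Section \ref{sec:stability} introduces the moduli spaces, removes the Behrend function, and identifies the DT and PT chambers. Steps (1) and (2) occupy Section \ref{sec:symmetry}, and Section \ref{sec:applications} deduces the theorems. Section \ref{sec:example} illustrates the symmetry in type $D_5$.

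\section{The McKay quiver and sheaves on the resolution}\label{sec:quiver}

\subsection{The McKay quiver}
Let $A=\cc[x,y,z]$ and $L=\langle x,y\rangle$, with $G$ acting trivially on $z$. For a $G$-representation $V$ put $V_\rho=\Hom_G(\rho,V)$. Its dimension vector is $\bv=(\dim V_\rho)$, and $|\bv|=\sum v_\rho$. By McKay's observation, $e_{\rho\sigma}=\dim(L\otimes\sigma)_\rho$ is the adjacency matrix of the extended Dynkin diagram. In particular it is symmetric with zero diagonal.

Let $\delta=(\dim\rho)$. Each $\bv\in\zz^{\Irr(G)}$ is uniquely of the form
\[
\bv=n\delta+\beta,\qquad n=v_{\rho_0},\quad \beta=\sum_{\rho\ne\rho_0}\beta_\rho\alpha_\rho,
\]
and then $\bq^\bv=q^n\bt^\beta$. The group $W$ acts on $\beta$ and fixes $\delta$. The simple reflection $s_\rho$ replaces $v_\rho$ by $\sum_\sigma e_{\rho\sigma}v_\sigma-v_\rho$ and keeps the other coordinates.

The McKay quiver $\Q$ has $e_{\rho\sigma}$ arrows $\sigma\to\rho$ and one loop at each vertex. A representation of $\Q$ is a $G$-representation $V$ with an equivariant map $(L\oplus\cc z)\otimes V\to V$. Such a map consists of three operators $x,y,z$ on $V$, and the trace of the superpotential is
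\[
f=\tr_V\bigl(z[x,y]\bigr).
\]
On the space of all triples of operators, $df=0$ says that $x,y,z$ commute. The same holds on the subspace of equivariant triples, because a $G$-invariant covector vanishes once it vanishes on invariant vectors. So the critical scheme of $f$ parametrizes finite-dimensional $G$-equivariant $A$-modules. We call these simply \emph{modules}.

\subsection{The derived equivalence}
Let $\RR=\bigoplus\rho\otimes\RR_\rho$ be the tautological bundle on $Y$. It is a quotient of $A\otimes\OO_Y$, so it is globally generated. Moreover $\RR_{\rho_0}=\OO_Y$, and for $\rho\ne\rho_0$ the bundle $\RR_\rho$ has rank $\dim\rho$, degree one on $C_\rho$, and degree zero on the other curves \cite{GV}. By \cite[Theorem 1.2]{BKR},
\[
\Phi=R\Gamma(Y,-\otimes\RR):D^b(Y)\longrightarrow D^b_G(\cc^3)
\]
is an equivalence. It preserves supports over $\cc^3/G$.

From now on, \emph{sheaf} means a coherent sheaf on $Y$ with compact support. A sheaf $\F$ has dimension at most one, so $\Phi(\F)$ has cohomology in degrees $0$ and $1$ only. By Riemann--Roch its class is $\chi(\F)\delta+[\F]$. All coordinates of $[\F]$ are nonnegative, which we write as $[\F]\ge0$.

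\begin{lem}\label{lem:ext}
Every module $V$ fits into an exact sequence of modules
\[
0\to\Phi(\F_1[1])\to V\to\Phi(\F_0)\to0,
\]
where $\F_0,\F_1$ are sheaves, and $[\F_1]\ne0$ unless $\F_1=0$.
\end{lem}

\begin{proof}
Let $\F_k$ be the cohomology sheaf of $\Phi^{-1}(V)$ in degree $-k$. The spectral sequence $H^p\Phi(\F_k)\Rightarrow H^{p-k}(V)$ has two columns, so $H^p\Phi(\F_k)=0$ for $p\ne k$. This gives the sequence. It also gives $H^0(\F_1\otimes\RR)=0$, so a nonzero $\F_1$ cannot have finite length.
\end{proof}

\section{Stability conditions}\label{sec:stability}

\subsection{Stable triples}
Fix an integer $\ell$. Until the end of Section \ref{sec:factor} we consider only dimension vectors with $|\bv|\le\ell$, and power series in $\bq$ modulo terms of degree greater than $\ell$. A linear form $\theta:\zz^{\Irr(G)}\to\zz$ is \emph{generic} if it is nonzero on each such dimension vector $\bv\neq0$. All our forms will be generic.

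\begin{defn}\label{def:stable}
A \emph{triple} $(V,i,j)$ consists of a representation $V$ of $\Q$ and $G$-maps $i:\cc\to V$ and $j:V\to\cc$. It is \emph{$\theta$-stable} if
\begin{enumerate}
\item[(a)] $\theta(V')>0$ for each nonzero subrepresentation $V'$ on which $j$ vanishes;
\item[(b)] $\theta(V'')<0$ for each nonzero quotient representation $V''$ in which $i$ becomes zero.
\end{enumerate}
\end{defn}

Triples are the representations of the quiver obtained from $\Q$ by adding a vertex $\infty$ of dimension one and arrows $\infty\rightleftarrows\rho_0$. The definition is King's stability with $\theta_\infty=-\theta(\bv)$. By genericity, semistable triples are stable.

\subsection{The moduli spaces and the Behrend function}
Let $E$ be the vector space of triples of dimension $\bv$. The group $\GL_\bv=\prod\GL(v_\rho)$ acts freely on the open set of stable triples. By \cite{King}, the quotient $\widehat U_\theta(\bv)$ is smooth, and the map
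\[
\pi_\theta:\widehat U_\theta(\bv)\longrightarrow B=\Spec\cc[E]^{\GL_\bv}
\]
is projective. Omitting the arrow $j$ gives a smooth variety $U_\theta(\bv)=\{j=0\}$. If it is nonempty, then
\begin{equation}\label{eq:parity}
\dim U_\theta(\bv)=v_{\rho_0}+\sum_{\rho,\sigma}e_{\rho\sigma}v_\rho v_\sigma\equiv v_{\rho_0}\pmod 2.
\end{equation}
Let $\widehat\MM_\theta(\bv)\subset\widehat U_\theta(\bv)$ and $\MM_\theta(\bv)\subset U_\theta(\bv)$ be the critical schemes of $f$. These are the loci where $V$ is a module. Put
\[
\sZ_\theta=\sum_\bv\chi(\MM_\theta(\bv))\,\bq^\bv.
\]

For a function $f$ on a smooth variety $U$ and $p\in f^{-1}(0)$, let $F_p$ be the Milnor fiber (empty if $f=0$). If $p$ is not critical, $F_p$ is contractible. If $p$ is critical, isolated or not, we have:
\begin{enumerate}
\item[(E1)] The Behrend function of the critical scheme takes the value $(-1)^{\dim U}(1-\chi(F_p))$ at $p$ \cite[\S1.2]{Be}.
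\item[(E2)] The monodromy of $F_p$ has Lefschetz number zero \cite{AC}.
\end{enumerate}
We write $\int$ for integration of constructible functions with respect to the Euler characteristic, and $h_*$ for integration along the fibers of a morphism $h$. The integral of a torus-invariant function equals its integral over the fixed locus.

\begin{lem}\label{lem:sign}
Let $(U,\MM)$ be $(U_\theta(\bv),\MM_\theta(\bv))$ or $(\widehat U_\theta(\bv),\widehat\MM_\theta(\bv))$. Then
\[
(-1)^{\dim U}\chi(\MM,\nu)=\int_{f^{-1}(0)}\bigl(1-\chi(F_p)\bigr)=\chi(\MM).
\]
\end{lem}

\begin{proof}
Since $f$ vanishes on $\MM$, the first equality is (E1). Let $\cc^*$ act by scaling $z$, so that $f$ has weight one. It suffices to show that $\chi(F_p)=0$ at a fixed point $p\in\MM$. Form the Milnor fibration in an $S^1$-invariant ball around $p$. The circle action trivializes it, so the monodromy is the identity. Its Lefschetz number is then $\chi(F_p)$, which vanishes by (E2).
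\end{proof}

\begin{rmk}
No description of the fixed locus is needed. In particular we do not use the assertion in \cite[\S3.2]{GJ} that the loops act by zero on fixed modules, which fails for $A/(x,y,z^2)$.
\end{rmk}

\subsection{The NCDT, DT and PT chambers}
For $\theta^0(\bv)=|\bv|$, stability says that $i$ generates $V$. Thus $\MM_{\theta^0}(\bv)$ is the moduli scheme of cyclic modules, which is $\Hilb^\bv$. This is why $Z^{\cc^3/G}_{DT}=Z^\Q_{NCDT}$.

Now choose any positive integers $\omega=(\omega_\rho)_{\rho\ne\rho_0}$ and put
\[
\theta^\pm(n\delta+\beta)=(\ell+1)\,\omega\cdot\beta\pm n.
\]
On a nonzero dimension vector, $\theta^\pm$ has the sign of $\omega\cdot\beta$ if that number is nonzero. Otherwise $n>0$ and the sign is $\pm$. Both forms are therefore generic.

\begin{prop}\label{prop:chambers}
The schemes $I_n(Y,\beta)$ and $P_n(Y,\beta)$ are empty unless $\bv=n\delta+\beta\ge0$. If $\bv\geq0$ and $|\bv|\le\ell$, then $\Phi$ induces isomorphisms
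\[
I_n(Y,\beta)\cong\MM_{\theta^+}(\bv),\qquad P_n(Y,\beta)\cong\MM_{\theta^-}(\bv).
\]
\end{prop}

\begin{proof}
Let $\theta=\theta^\pm$. In the $+$ case call every sheaf \emph{admissible}. In the $-$ case call a sheaf admissible if it has no nonzero subsheaf of finite length. In both cases the left-hand side parametrizes the $(\F,s)$ such that $\F$ is admissible and no nonzero map from $\F$ to an admissible sheaf kills $s$. We call these \emph{pairs}. Call a module \emph{positive} if $\theta>0$ on all its nonzero submodules.

\emph{Claim 1. A positive module $V$ is $\Phi(\F)$ for an admissible $\F$.} In Lemma \ref{lem:ext}, a nonzero $\F_1$ would give a submodule with $\omega\cdot\beta<0$. So $V=\Phi(\F_0)$. A nonzero finite length subsheaf of $\F_0$ gives a submodule with $\beta=0$, which is excluded in the $-$ case.

\emph{Claim 2. If $\F$ is admissible and $V\subset H^0\Phi(\F)$ is a nonzero submodule with $|\bv|\le\ell$, then $\theta(V)>0$.} Apply Lemma \ref{lem:ext} to $V$. Since $\Hom(\F_1[1],\F)=0$, we get $\F_1=0$ and a nonzero map $\F_0\to\F$. Either $[\F_0]\ne0$, or $\F_0$ has finite length and we are in the $+$ case. Either way $\theta(V)>0$.

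Let $(V,i,0)$ be a stable triple with $V$ a module. By Claim 1, $V=\Phi(\F)$ with $\F$ admissible, and $i$ is a section $s\in H^0(\F)=V_{\rho_0}$. Suppose a nonzero map $\F\to\F''$ to an admissible sheaf kills $s$. Then the image of $V\to H^0\Phi(\F'')$ is nonzero and violates (b), by Claim 2. So $(\F,s)$ is a pair.

Conversely, let $(\F,s)$ be a pair. The functor $H^1$ is right exact on $Y$, because $Y$ is proper over an affine variety with fibers of dimension at most one. As $H^1(\OO_Y)=0$ and $s$ has cokernel of finite length, $H^1(\F)=0$. As $\RR$ is globally generated, $H^1(\F\otimes\RR)=0$. So $V=\Phi(\F)$ is a module, and $\bv\ge0$. Claim 2 gives (a). If (b) fails, take a smallest quotient $V''$ that violates it. Its proper nonzero quotients have $\theta<0$, so $V''$ is positive. By Claim 1, $V\to V''$ comes from a nonzero map to an admissible sheaf that kills $s$. This is a contradiction.

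The bijection holds in families. Indeed, $\Phi$ and its inverse are integral transforms, so they commute with base change. A bounded complex over a base whose derived fibers are sheaves is a flat family of sheaves \cite[Lemma 3.31]{Hu}. Hence the two moduli functors agree.
\end{proof}

\begin{cor}\label{cor:sign}
We have $\sZ_{\theta^-}=\sP$, $\sZ_{\theta^+}=\sI$ and $\sZ_{\theta^0}=\sH$. The series $Z^Y_{PT}$, $Z^Y_{DT}$, $Z^{\cc^3/G}_{DT}$ are obtained from $\sP$, $\sI$, $\sH$ by the substitution $(q,\bt)\mapsto(-q,\bt)$.
\end{cor}

\begin{proof}
Combine the identifications above with Lemma \ref{lem:sign} and \eqref{eq:parity}, for every $\ell$.
\end{proof}

\section{Factorization and Weyl symmetry}\label{sec:symmetry}

\subsection{Independence of stability}
We use two more general facts.
\begin{enumerate}
\item[(E3)] Let $h:\widetilde U\to U$ be a proper birational morphism of smooth varieties whose Jacobian divisor $\sum m_kD_k$ has simple normal crossing support. Put $\gamma(u)=\prod_{D_k\ni u}(m_k+1)^{-1}$. Then $h_*\gamma=1$. This is the formula of Denef and Loeser \cite{DL}, in the form given in \cite[Corollary 2.5]{FLNU}.
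\item[(E4)] The nearby cycle operator $\psi_f$ on constructible functions commutes with proper pushforward, and $(\psi_f1)(p)=\chi(F_p)$ \cite[\S4.2]{Di}.
\end{enumerate}

\begin{prop}\label{prop:indep}
The number $\chi(\widehat\MM_\theta(\bv))$ does not depend on the generic form $\theta$.
\end{prop}

\begin{proof}
Consider the subquiver on $\infty$ and the vertices with $v_\rho>0$. If it is disconnected, each triple has a nonzero summand on which $i$ and $j$ vanish. This summand violates (a) or (b), so all the moduli spaces are empty. If it is connected, take $z$ diagonal with distinct eigenvalues on $\bigoplus V_\rho$, and take all matrix entries of the other arrows nonzero. The resulting triple is simple, hence stable for every $\theta$. So any two spaces $\widehat U_\theta$, $\widehat U_{\theta'}$ share a dense open set.

Because both $i$ and $j$ are present, $E$ is a self-dual representation of the connected group $\GL_\bv$. So is the Lie algebra, and therefore both have trivial determinant. Contract a constant volume form on $E$ with the vector fields given by a basis of the Lie algebra. The result descends to nowhere vanishing volume forms on $\widehat U_\theta$ and $\widehat U_{\theta'}$, which agree on the common open set.

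Let $\widetilde U$ be a resolution of the closure of that open set in $\widehat U_\theta\times_B\widehat U_{\theta'}$. The two projections from $\widetilde U$ are proper and birational. They have the same Jacobian divisor, namely the divisor of the volume form, and we may assume that its support has simple normal crossings. Pushing $\gamma$ forward to $B$ in two ways, (E3) gives $\pi_{\theta*}1=\pi_{\theta'*}1$. Call this function $\varphi$.

Finally, $f$ is the pullback of a function $\bar f$ on $B$. By Lemma \ref{lem:sign} and (E4),
\[
\chi(\widehat\MM_\theta(\bv))=\int_{f^{-1}(0)}(1-\psi_f1)=\int_{\bar f^{-1}(0)}(\varphi-\psi_{\bar f}\,\varphi),
\]
and the right-hand side does not involve $\theta$.
\end{proof}

\subsection{The factorization formula}\label{sec:factor}
Define rational numbers $c_\bv=c_{n,\beta}$ by
\[
\log\sH=\sum_\bv c_\bv\,\bq^\bv=\sum_{n,\beta}c_{n,\beta}\,q^n\bt^\beta.
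\]

\begin{thm}\label{thm:factor}
For every generic $\theta$,
\[
\log\sZ_\theta=\sum_{\theta(\bv)>0}c_\bv\,\bq^\bv.
\]
\end{thm}

\begin{proof}
Let $\sZ'_\theta$ be the generating series of the Euler characteristics of the loci $\{i=0\}\subset\widehat\MM_\theta(\bv)$. Let $\cc^*$ act on $\widehat\MM_\theta(\bv)$ by scaling $j$. Since $\GL_\bv$ acts freely, at a fixed point the scaling is undone by a unique cocharacter of $\GL_\bv$. Its weight spaces $V^k$ are submodules, $i$ lands in $V^0$, and $j$ vanishes on $V^k$ for $k\ne1$. Any other nonzero $V^k$ would violate (a) or (b). So a fixed triple is uniquely a sum
\[
(V^0,i,0)\oplus(V^1,0,j),
\]
and every such sum is fixed.

The sum is stable exactly when both summands are. Indeed, the largest submodule on which $j$ vanishes and the largest quotient in which $i$ vanishes both decompose along the sum. The conditions ``$\theta>0$ on all nonzero submodules'' and ``$\theta<0$ on all nonzero quotients'' pass to direct sums and summands. Thus
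\[
\sum_\bv\chi(\widehat\MM_\theta(\bv))\,\bq^\bv=\sZ_\theta\,\sZ'_\theta.
\]

Applying (a) and (b) to $V$ itself shows that the nonconstant terms of $\sZ_\theta$ have $\theta(\bv)>0$, and those of $\sZ'_\theta$ have $\theta(\bv)<0$. In particular $\sZ'_{\theta^0}=1$, so Proposition \ref{prop:indep} gives $\sH=\sZ_\theta\sZ'_\theta$. Now take logarithms and collect the terms with $\theta(\bv)>0$.
\end{proof}

Take $\theta=\theta^\mp$ and let $\ell\to\infty$. For \emph{every} positive $\omega$ we obtain
\begin{equation}\label{eq:parts}
\log\sP=\sum_{\omega\cdot\beta>0}c_{n,\beta}\,q^n\bt^\beta,\qquad
\log\sI=\sum_{\omega\cdot\beta\ge0}c_{n,\beta}\,q^n\bt^\beta.
\end{equation}

\subsection{Weyl symmetry}

\begin{prop}\label{prop:weyl}
For $w\in W$ we have $\chi(\Hilb^{w\bv})=\chi(\Hilb^\bv)$ and $c_{n,w\beta}=c_{n,\beta}$.
\end{prop}

\begin{proof}
It is enough to treat $w=s_\rho$ with $\rho\ne\rho_0$. The Koszul complex of $x,y$ resolves $\cc[z]$, on which $G$ acts trivially. Its $\rho$-part is therefore an exact sequence of $\cc[z]$-modules
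\[
0\to A_\rho\xrightarrow{\ \kappa\ }(L\otimes A)_\rho\xrightarrow{\ \mu\ }A_\rho\to0,
\]
where $\kappa(g)=x\otimes yg-y\otimes xg$ and $\mu$ is multiplication.

Map $\Hilb^\bv$ and $\Hilb^{s_\rho\bv}$ to the same product of Quot schemes of the $A^G$-modules $A_\sigma$, by $I\mapsto(I_\sigma)_{\sigma\ne\rho}$. We compare the two fibers over a point in the image of either map. Since $e_{\rho\rho}=0$, this point determines $J=(L\otimes I)_\rho$. A $\cc[z]$-submodule $I_\rho\subset A_\rho$ completes the given $I_\sigma$ to an ideal exactly when
\[
\mu(J)\subset I_\rho\subset\kappa^{-1}(J).
\]
The first inclusion says that multiplication by $L$ carries the other components into $I$. The second says the same of the $\rho$-component. By exactness,
\[
\codim\mu(J)+\codim\kappa^{-1}(J)=\codim J=\sum_\sigma e_{\rho\sigma}v_\sigma=v_\rho+(s_\rho\bv)_\rho.
\]
Put $T=\kappa^{-1}(J)/\mu(J)$ and $d=\codim\mu(J)-v_\rho$. The two fibers are then the varieties of $z$-invariant subspaces of $T$ of dimension $d$ and of codimension $d$. A matrix is conjugate to its transpose, so $T\cong T^*$ as $\cc[z]$-modules. Taking annihilators identifies the two fibers, which proves the first assertion.

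The second follows because $c_\bv$ is the sum of $\frac{(-1)^{k-1}}k\prod_{r=1}^k\chi(\Hilb^{\bv_r})$ over all decompositions $\bv=\bv_1+\dots+\bv_k$ into nonzero vectors.
\end{proof}

\section{Applications of the factorization formula}\label{sec:applications}

\subsection{Multiples of a simple root}
The next lemma is the one-leg case of the torus localization in \cite{PT}.

\begin{lem}\label{lem:curve}
For each $\rho\ne\rho_0$,
\[
\sum_{n,d}\chi(P_n(Y,d\alpha_\rho))\,q^nu^d=M(u,q).
\]
\end{lem}

\begin{proof}
These pairs live on an infinitesimal neighborhood of $C_\rho\times\cc$. The curve $C_\rho$ contracts to an ordinary double point, so its formal neighborhood is that of the zero section of $\OO_{\pp^1}(-2)$. We may thus replace $Y$ by the total space of $\OO(-2)\oplus\OO$ and count the pairs fixed by $(\cc^*)^3$.

Push forward to $\pp^1$ and grade by the two fiber directions. Then $\OO_Y$ becomes $\bigoplus_{a,b\ge0}\OO(2a)$. A fixed pair becomes a sum of torsion-free sheaves $\F_{ab}$ with generically surjective maps $\OO(2a)\to\F_{ab}$. So $\F_{ab}$ vanishes outside a Young diagram $\lambda$ with $d$ boxes, and on $\lambda$
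\[
\F_{ab}=\OO(2a)\bigl(k_{ab}[0]+l_{ab}[\infty]\bigr),\qquad k_{ab},l_{ab}\ge0.
\]
The $\OO_Y$-module structure is determined at the generic point. It extends over $\pp^1$ exactly when $k$ and $l$ increase weakly in $a$ and in $b$. Equivalently, $(k_{ab}+a)$ and $(l_{ab}+a)$ are semistandard tableaux of shape $\lambda$ with entries in $\{0,1,2,\dots\}$. Also
\[
\chi(\F)=\sum_{(a,b)\in\lambda}\bigl(1+(k_{ab}+a)+(l_{ab}+a)\bigr).
\]
By Cauchy's identity for Schur functions \cite[I.(4.3)]{Mac}, the series is
\[
\sum_\lambda(uq)^{|\lambda|}s_\lambda(1,q,q^2,\dots)^2=\prod_{k,l\ge0}(1-uq^{k+l+1})^{-1}=M(u,q).\qedhere
\]
\end{proof}

\subsection{Roots and the proof of Theorem \ref{thm:PT}}\label{sec:proofPT}
Suppose that $c_{n,\beta}\ne0$ and $\beta\ne0$. If $\beta$ has a positive coordinate, choose $\omega$ with $\omega\cdot\beta>0$. By \eqref{eq:parts}, $\bt^\beta$ occurs in $\log\sP$. Only effective classes occur in $\sP$, so $\beta\ge0$. Thus $\beta\ge0$ or $\beta\le0$. By Proposition \ref{prop:weyl}, the same is true of every element of the orbit $W\beta$.

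The orbit sums to zero, so it contains elements $\beta'\ge0$. Choose one of least height $\sum\beta'_\rho$. The Cartan form is positive definite, so $(\beta',\alpha_\rho)>0$ for some $\rho$. Then $s_\rho\beta'$ has smaller height, and hence $s_\rho\beta'\le0$. But $s_\rho$ changes only one coordinate, so $\beta'$ is a multiple of $\alpha_\rho$. Therefore $\beta$ is a positive multiple of a root, and that root is unique.

Every root is conjugate to a simple root. By \eqref{eq:parts} and Lemma \ref{lem:curve},
\[
\sum_{n}\sum_{d\ge1}c_{n,d\alpha_\rho}\,q^nu^d=\log M(u,q).
\]
Using Proposition \ref{prop:weyl} again, we conclude that
\begin{equation}\label{eq:H}
\log\sH=\sum_nc_{n,0}\,q^n+\sum_{\beta\in R}\log M(\bt^\beta,q).
\end{equation}
Now \eqref{eq:parts} gives $\sP=\prod_{\beta\in R^+}M(\bt^\beta,q)$, and Corollary \ref{cor:sign} gives Theorem \ref{thm:PT}. \qed

\subsection{Points and the proof of Theorem \ref{thm:DT}}
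By \eqref{eq:parts}, the first sum in \eqref{eq:H} is the logarithm of $\sI|_{\bt=0}$. Cheah's formula for a smooth threefold \cite{Ch} states that
\[
\sI|_{\bt=0}=\sum_n\chi(\Hilb^n(Y))\,q^n=M(q)^{\chi(Y)}.
\]
Here $\chi(Y)=N$, since $Y$ retracts onto a tree of $N-1$ rational curves. So \eqref{eq:H} and \eqref{eq:parts} become
\[
\sH=M(q)^N\prod_{\beta\in R}M(\bt^\beta,q),\qquad
\sI=M(q)^N\prod_{\beta\in R^+}M(\bt^\beta,q).
\]
Corollary \ref{cor:sign} completes the proof. \qed

\section{An example}\label{sec:example}
Let $G$ be binary dihedral of order $12$. Then $R$ has type $D_5$, $N=6$, and $L$ is irreducible. The ideal $(x,y,z)$ has dimension vector $\delta-\beta_{\max}$, where $\beta_{\max}$ is the highest root. Its translates along the $z$-axis are the only ideals with this vector, so $q\bt^{-\beta_{\max}}$ has coefficient $1$ in $\sH$.

Reflect at $\rho=L$. The space $T$ in Proposition \ref{prop:weyl} is a line. Its two subspaces give the ideals $(x,y,z)$ and $(x^2,xy,y^2,z)$. Further reflections reach all $40$ roots, in agreement with the expansion
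\[
\sH=1+q\Bigl(6+\sum_{\beta\in R}\bt^\beta\Bigr)+O(q^2).
\]
The coefficient of $q$ is the character of $\mathfrak{so}_{10}\oplus\cc$. By \eqref{eq:parts}, $\sP$ keeps the $20$ positive roots, while $\sI$ also keeps the term $6=\chi(Y)$.

\begin{thebibliography}{COZZ}

\bibitem[AC]{AC} N. A'Campo, \emph{Le nombre de Lefschetz d'une monodromie}, Indag. Math. 35 (1973), 113--118.

\bibitem[BCR]{BCR} S. Beentjes, J. Calabrese and J. Rennemo, \emph{A proof of the Donaldson--Thomas crepant resolution conjecture}, Invent. Math. 229 (2022), 451--562.

\bibitem[Be]{Be} K. Behrend, \emph{Donaldson--Thomas type invariants via microlocal geometry}, Ann. of Math. 170 (2009), 1307--1338.

\bibitem[Br]{Br} T. Bridgeland, \emph{Hall algebras and curve-counting invariants}, J. Amer. Math. Soc. 24 (2011), 969--998.

\bibitem[BKR]{BKR} T. Bridgeland, A. King and M. Reid, \emph{The McKay correspondence as an equivalence of derived categories}, J. Amer. Math. Soc. 14 (2001), 535--554.

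\bibitem[BM]{BM} T.-H. Buelles and M. Moreira, \emph{Weyl symmetry for curve counting invariants via spherical twists}, arXiv:2108.06751.

\bibitem[Ca]{Ca} J. Calabrese, \emph{On the crepant resolution conjecture for Donaldson--Thomas invariants}, J. Algebraic Geom. 25 (2016), 1--18.

\bibitem[COZZ]{COZZ} Y. Cao, A. Okounkov, Y. Zhou and Z. Zhou, \emph{Stable envelopes for critical loci}, arXiv:2512.23929.

\bibitem[Ch]{Ch} J. Cheah, \emph{On the cohomology of Hilbert schemes of points}, J. Algebraic Geom. 5 (1996), 479--511.

\bibitem[DL]{DL} J. Denef and F. Loeser, \emph{Caract\'eristiques d'Euler--Poincar\'e, fonctions z\^eta locales et modifications analytiques}, J. Amer. Math. Soc. 5 (1992), 705--720.

\bibitem[Di]{Di} A. Dimca, \emph{Sheaves in topology}, Springer, 2004.

\bibitem[FLNU]{FLNU} T. de Fernex, E. Lupercio, T. Nevins and B. Uribe, \emph{Stringy Chern classes of singular varieties}, Adv. Math. 208 (2007), 597--621; numbering as in arXiv:math/0407314.

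\bibitem[GJ]{GJ} A. Gholampour and Y. Jiang, \emph{Counting invariants for the ADE McKay quivers}, arXiv preprint, October 2009.

\bibitem[GV]{GV} G. Gonzalez-Sprinberg and J.-L. Verdier, \emph{Construction g\'eom\'etrique de la correspondance de McKay}, Ann. Sci. \'Ecole Norm. Sup. 16 (1983), 409--449.

\bibitem[Hu]{Hu} D. Huybrechts, \emph{Fourier--Mukai transforms in algebraic geometry}, Oxford University Press, 2006.

\bibitem[JT]{JT} Y. Jiang and R. P. Thomas, \emph{Virtual signed Euler characteristics}, arXiv:1408.2541.

\bibitem[Kac]{Kac} V. Kac, \emph{Infinite root systems, representations of graphs and invariant theory}, Invent. Math. 56 (1980), 57--92.

\bibitem[Ki]{King} A. King, \emph{Moduli of representations of finite dimensional algebras}, Quart. J. Math. 45 (1994), 515--530.

\bibitem[Mac]{Mac} I. G. Macdonald, \emph{Symmetric functions and Hall polynomials}, 2nd ed., Oxford University Press, 1995.

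\bibitem[MR]{MR} S. Meinhardt and M. Reineke, \emph{Donaldson--Thomas invariants versus intersection cohomology of quiver moduli}, arXiv:1411.4062.

\bibitem[Moz]{Moz} S. Mozgovoy, \emph{Motivic Donaldson--Thomas invariants and McKay correspondence}, arXiv:1107.6044.

\bibitem[Nag]{Nag} K. Nagao, \emph{Derived categories of small toric Calabi--Yau 3-folds and curve counting invariants}, arXiv:0809.2994.

\bibitem[NN]{NN} K. Nagao and H. Nakajima, \emph{Counting invariant of perverse coherent sheaves and its wall-crossing}, Int. Math. Res. Not. (2011), 3885--3938.

\bibitem[Nak1]{Nak1} H. Nakajima, \emph{Quiver varieties and Kac--Moody algebras}, Duke Math. J. 91 (1998), 515--560.

\bibitem[Nak2]{Nak2} H. Nakajima, \emph{Quiver varieties and tensor products}, Invent. Math. 146 (2001), 399--449.

\bibitem[PT]{PT} R. Pandharipande and R. P. Thomas, \emph{The 3-fold vertex via stable pairs}, Geom. Topol. 13 (2009), 1835--1876.

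\bibitem[Sz]{Sz} B. Szendr\H{o}i, \emph{Non-commutative Donaldson--Thomas theory and the conifold}, arXiv:0705.3419.

\bibitem[To1]{To1} Y. Toda, \emph{Curve counting theories via stable objects II: DT/ncDT flop formula}, arXiv:0909.5129.

\bibitem[To2]{To2} Y. Toda, \emph{Gopakumar--Vafa invariants and wall-crossing}, arXiv:1710.01843.

\bibitem[TS]{TS} \emph{Counting colored plane partitions via T-systems}, preprint, arXiv:2612.42197.

\bibitem[Yo]{Yo} B. Young, \emph{Generating functions for colored 3D Young diagrams and the Donaldson--Thomas invariants of orbifolds}, with an appendix by J. Bryan, Duke Math. J. 152 (2010), 115--153.

\end{thebibliography}
\end{document}
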